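\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Tight Bounds for Admission Control to Minimize Rejections\\ and for Online Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the competitive ratio of preemptive admission control in general networks, when the goal is to minimize the cost of the rejected requests. For $m$ edges and maximum capacity $c$, Alon, Azar and Gutner gave a randomized $O(\log^2(mc))$-competitive algorithm. We show that the optimal randomized ratio is
\[
\Theta\Bigl(\log m\cdot\log\Bigl(1+\frac{c}{\log m}\Bigr)\Bigr)
\]
for all $1\le c\le 2^{m^{1/2-\epsilon}}$. The upper bound is attained in polynomial time for arbitrary costs. The lower bound holds for unit costs and unlimited running time.

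The same construction gives an unconditional lower bound of $\Omega(\log m\log n)$ for randomized online set cover with $n$ elements and $m$ sets, where $n^\epsilon\le m\le 2^{n^{1/2-\epsilon}}$. This is tight, and in this range it removes the $\log\log$ factors from a recent bound of Levin.

We also settle whether randomization is needed, running time aside. For unit costs, a deterministic algorithm attains the optimal ratio. For general costs, a deterministic algorithm loses a factor of $O(\log(mc))$, and we prove that a loss of $(\log m)^{1-o(1)}$ is unavoidable for polylogarithmic capacities.
\end{abstract}

\section{Introduction}\label{sec:intro}

In admission control, requests for paths in a capacitated network arrive online, and some of them must be turned down. When rejections are supposed to be rare, the natural objective is their total cost. The best algorithms known for this objective are the randomized ones of Alon, Azar and Gutner \cite{AAG}. In this paper we improve their bounds, prove a matching lower bound, and answer the two open questions at the end of their paper.

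\textbf{The admission control to minimize rejections problem.} An instance has two parts:
\begin{itemize}
\item A directed graph with a set $E$ of $m\ge2$ edges, known in advance. Edge $e$ has a positive integer capacity $c_e\le c$.
\item Requests $r_1,r_2,\ldots$, revealed one at a time. Request $r_i$ is a simple path and has a cost $p_i>0$.
\end{itemize}
A request that has arrived and has not been rejected is \emph{alive}. The algorithm may reject any alive request at any time, and a rejection is final. Once an arrival has been handled, each edge $e$ must carry at most $c_e$ alive requests. An algorithm is $\beta$-competitive if, on every fixed sequence, its expected rejection cost is at most $\beta$ times the optimal offline cost. In the \emph{unweighted} case all costs are $1$. Logarithms are to base $2$, and we write
\[
\Lambda(m,c)=\log m\cdot\log\Bigl(1+\frac{c}{\log m}\Bigr).
\]
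Thus $\Lambda=\Theta(c)$ for $c\le\log m$, and $\Lambda=\Theta(\log m\log c)$ for $c\ge\log^{1+\epsilon}m$.

\textbf{Previous results for admission control.} Blum, Kalai and Kleinberg \cite{BKK} introduced the problem and obtained the deterministic ratios $c+1$ and $O(\sqrt m)$. The randomized ratios of \cite{AAG} are $O(\log^2(mc))$ in the weighted case and $O(\log m\log c)$ in the unweighted case. That paper asks whether its algorithm can be derandomized. Gupta and Nagarajan \cite{GN} gave a randomized $O(\log k\log l)$-competitive algorithm for covering integer programs with row sparsity $k$ and column sparsity $l$. In the natural program for admission control, $k$ is the number of requests through an edge, which is not bounded in terms of $c$.

\textbf{The online set cover problem.} A family of $m$ subsets of a ground set of $n$ elements is known in advance. Some of the elements are requested online, and the algorithm must buy sets so that each requested element is covered at once. In the version \emph{with repetitions}, an element requested $k$ times needs $k$ distinct sets. The \emph{frequency} of an element is the number of sets containing it. Both versions reduce to admission control \cite{AAG}.

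\textbf{Previous results for online set cover.} Alon, Awerbuch, Azar, Buchbinder and Naor \cite{AAABN} gave a deterministic $O(\log m\log n)$-competitive algorithm, and a deterministic lower bound smaller by a factor of $\log\log m+\log\log n$. For multiple coverage there are randomized algorithms \cite{AAG,BD,GN} and a deterministic bicriteria algorithm \cite{AAG}. Feige and Korman (see \cite{Kor}) proved a lower bound of $\Omega(\log m\log n)$ for randomized polynomial time algorithms, assuming $NP\not\subseteq BPP$. The second question of \cite{AAG} is whether this bound holds with no limit on the running time.

Doron-Arad and Naor \cite{DN} recently proved an unconditional randomized lower bound of $\Omega(\sqrt m)$, with $n=2^m-1$. Levin \cite{Lev} then proved the bound $\Omega\bigl(\frac{\log m\log n}{\log\log m+\log\log n}\bigr)$ for $\log^2n\le m\le2^n$. His theorem is stated for the model in which the set system is revealed online and $n$ counts only the requested elements. It is the closest earlier result to our randomized lower bound.

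\textbf{Our results.} Our main result is that the optimal randomized competitive ratio for admission control is $\Theta(\Lambda(m,c))$, in both the weighted and the unweighted case, whenever $c\le2^{m^{1/2-\epsilon}}$ for a fixed $\epsilon>0$. The algorithm (Theorem~\ref{thm:rand}) runs in polynomial time and works for all $m$ and $c$. The lower bound (Theorem~\ref{thm:main}) is unconditional. Some restriction on $c$ is necessary, in view of the $O(\sqrt m)$ bound of \cite{BKK}.

For online set cover we prove the unconditional randomized lower bound $\Omega(\log m\log n)$ for $n^\epsilon\le m\le2^{n^{1/2-\epsilon}}$ (Theorem~\ref{thm:sc}). So in this range the algorithm of \cite{AAABN} is optimal up to a constant factor among all algorithms.

The answer to the derandomization question depends on the costs. We give a deterministic algorithm, using exponential time, with ratio $O(\Lambda(m,c))$ in the unweighted case and $O(\Lambda(m,c)\log(mc))$ in the weighted case (Theorem~\ref{thm:det}). It also solves set cover with repetitions with no bicriteria relaxation. On the other hand, in the weighted case with $c\le\log^2m$, every deterministic algorithm has ratio $\Omega(\log^2m/(\log\log m)^3)$ (Theorem~\ref{thm:sep}). The randomized ratio there is $O(\log m\log\log m)$.

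\textbf{Techniques.} Our algorithms do not round a fractional solution. They charge the requests on an overloaded edge at a uniform rate, as in the method of Bar-Yehuda and Even \cite{BE}. The probability of rejection grows exponentially with the charge, as in \cite{KMMO,BN}. The analysis rests on one observation: each wrong rejection on an edge forces one more of the optimum's rejections into every later conflict on that edge.

The randomized lower bound uses the idea of \cite{Kor,Lev} of revealing a hidden string bit by bit, so that earlier purchases become useless. In \cite{Lev} each stage adds a fresh label to the description of a set, and this causes the $\log\log$ loss. We design a game that reveals only \emph{differences} between labels. Many copies of it can then be played on the same labels, along different directions of a cube.

\section{Charging scheme for admission control}\label{sec:scheme}

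This section describes the part common to our two algorithms. Let $L\ge1$ be a parameter and put $b=\lceil\log(1+c/L)\rceil$, so that $2^b\ge(c+1)/L$. The scheme keeps a clock, initially $0$, and a \emph{charge} for each request. A new request starts alive with charge $0$. After each arrival, the following is repeated as long as some edge is overloaded.

\begin{enumerate}
\item Choose an overloaded edge $e$ and call it \emph{active}. Let $Q$ be the set of alive requests through $e$. Note that $|Q|=c_e+1$.
\item Advance the clock and the charges of all requests in $Q$ at rate $1$, until the charge of some $r_i\in Q$ reaches the next multiple of $p_i/b$.
\item Each $r_i$ whose charge has just reached a multiple $kp_i/b$ undergoes, in turn, its $k$th \emph{trial}. This trial has \emph{weight} $2^{k-b}$, and it either rejects the request or leaves it alive.
\end{enumerate}

The two algorithms differ in how trials are decided. In both, a trial of weight $1$ always rejects. Hence a request has at most $b$ trials, and the loop terminates.

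Fix the request sequence. Let $O$ be the set of requests rejected by an optimal solution, and let $\alpha$ be its cost. We use the following notation.
\begin{itemize}
\item $Y$ is the final value of the clock.
\item $e_t$ and $Q_t$ are the active edge and the set $Q$ at clock time $t$.
\item $N_e(t)$ is the number of requests through $e$ that are not in $O$ and were rejected by the algorithm before time $t$.
\end{itemize}

\begin{lemma}\label{lem:dual}
Whenever the clock is running, $|Q_t\cap O|\ge1+N_{e_t}(t)$. Consequently
\[
Y+\int_0^YN_{e_t}(t)\,dt\le\alpha .
\]
\end{lemma}

\begin{proof}
The optimum accepts the requests of $Q_t\setminus O$ and those counted by $N_{e_t}(t)$. All of them use $e_t$, so $|Q_t\setminus O|+N_{e_t}(t)\le c_{e_t}=|Q_t|-1$. This is the first claim. A request $r_i$ spends at most $p_i$ units of time in $Q_t$, so $\int_0^Y|Q_t\cap O|\,dt\le\alpha$.
\end{proof}

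The \emph{value} of a trial of $r_i$ is $p_i$ times its weight.

\begin{lemma}\label{lem:first}
The total value of the first trials of all requests is at most $b2^{1-b}(c+1)\alpha\le2bL\alpha$.
\end{lemma}

\begin{proof}
The charges sum to at most $(c+1)Y\le(c+1)\alpha$. A request $r_i$ that has a first trial has charge at least $p_i/b$, and this trial has value $2^{1-b}p_i$.
\end{proof}

If $c\le L$, then $b=1$ and every trial rejects. The scheme is then deterministic, and Lemma~\ref{lem:first} recovers the ratio $c+1$ of \cite{BKK}. In this case $c+1\le2L\log(1+c/L)$, which is the bound we want. So in the analysis of both algorithms we assume that $c>L$, and therefore
\begin{equation}\label{eq:b}
b\le2\log(1+c/L).
\end{equation}

Call a trial \emph{repeated} if the same request has a later trial. Every trial other than a first one has twice the weight of the repeated trial preceding it.

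\section{Randomized algorithm for admission control}\label{sec:rand}

Let $\ell\ge2$ be an upper bound on the number of edges in a request. One may always take $\ell=m$. The randomized algorithm runs the scheme with $L=\log\ell$, and a trial of weight $\pi$ rejects with probability $\pi$, using a fresh coin. This takes polynomial time.

\begin{theorem}\label{thm:rand}
For the weighted case, the randomized algorithm is $30\Lambda(\ell,c)$-competitive. In particular, with $\ell=m$ it is $O(\log m\log(1+c/\log m))$-competitive.
\end{theorem}

\begin{proof}
The expected cost equals the expected total value of the trials. By Lemma~\ref{lem:first} this is at most $2bL\alpha+2\Ex[H]$, where $H$ is the total value of the repeated trials.

Let $s_i(t)$ be the weight of the last trial of $r_i$ before time $t$, or $0$ if there is none. Between two consecutive trials, $r_i$ spends exactly $p_i/b$ units of time in $Q_t$. Hence
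\[
H\le b\int_0^Y\sum_{r_i\in Q_t}s_i(t)\,dt .
\]

Let $X_e$ be the total weight of the trials held so far for requests that use $e$ and are not in $O$. The set $O$ does not depend on the coins. A trial of weight $\pi$ for such a request multiplies $\exp(X_e/2-N_e)$ by a factor whose conditional expectation is
\[
\exp(\pi/2)\bigl(1-\pi+\pi\exp(-1)\bigr)\le1 .
\]
So $\exp(X_e/2-N_e)$ is a nonnegative supermartingale starting at $1$. Let $\xi_e\ge0$ be the maximum of $X_e-2N_e$ over the whole run. The maximal inequality gives $\Pr[\xi_e\ge2u]\le\exp(-u)$. By a union bound, $\Ex[\max_{e\in r_i}\xi_e]\le2+2\ln\ell$ for every request $r_i$.

Since $s_i(t)\le1$, Lemma~\ref{lem:dual} gives
\[
\sum_{r_i\in Q_t}s_i(t)\le|Q_t\cap O|+2N_{e_t}(t)+\xi_{e_t}
\le\sum_{r_i\in Q_t\cap O}\Bigl(3+\max_{e\in r_i}\xi_e\Bigr).
\]
Each $r_i$ spends at most $p_i$ units of time in $Q_t$. Integrating and taking expectations, we get $\Ex[H]\le b(5+2\ln\ell)\alpha$. The expected cost is thus at most $b(2L+10+4\ln\ell)\alpha\le15bL\alpha$, and \eqref{eq:b} completes the proof.
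\end{proof}

\section{Randomized lower bound for online set cover}\label{sec:lower}

All sets in this section have cost $1$. We construct a fixed set system and a random request sequence on which every deterministic algorithm is expensive. By Yao's principle this gives a lower bound for randomized algorithms. We begin with a small game and then combine many copies of it.

\textbf{The shift game.} Let $q=2^w$ with $w\ge4$, and let $1\le D\le w$. Put $V=\{0,1\}^{2w}$ and $\Gamma=\mathbb F_2^{\,w+D}$. The sets are indexed by pairs $(x,u)\in V\times\Gamma$, and we say that $(x,u)$ lies at the \emph{vertex} $x$. For $0\le j\le D$, the \emph{$j$-prefix} of a vector in $\Gamma$ consists of its first $w+j$ bits. The $0$-prefix is called the \emph{head}.

The adversary draws independent uniform \emph{shifts} $\sigma_1,\ldots,\sigma_{2w}\in\Gamma$. For $0\le t\le 2w$, the \emph{$t$-label} of $(x,u)$ is $u+\sum_{i\le t}x_i\sigma_i$. A \emph{$t$-block} is a subcube of $V$ obtained by fixing all coordinates after the first $t$.

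The game has rounds $t=w+1,\ldots,2w$, and round $t$ has steps $j=0,\ldots,D-1$. The information released up to step $(t,j)$ consists of $\sigma_1,\ldots,\sigma_{t-1}$ and the $j$-prefix of $\sigma_t$. It determines the $j$-prefix of every $t$-label. Given this information, a $t$-block $C$ and a map $g:\{0,1\}^{w+j}\to C$ define an element as follows:
\begin{quote}
the element belongs to $(x,u)$ if and only if $g$ maps the $j$-prefix of the $t$-label of $(x,u)$ to $x$.
\end{quote}
Its frequency is exactly $|\Gamma|$. In step $(t,j)$ the adversary requests these elements for all $t$-blocks $C$ and all $g$ in a family $\cG_{C,j}$, chosen below. The ground set contains the elements of all steps, for all possible values of the released information.

For every $u_0\in\Gamma$, the sets
\begin{equation}\label{eq:planted}
\Bigl(x,\;u_0+\sum_{i=1}^{2w}x_i\sigma_i\Bigr),\qquad x\in V,
\end{equation}
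cover all the requested elements. Indeed, on a $t$-block they all have the same $t$-label, and $g$ maps its $j$-prefix to some vertex of the block.

In round $t$, we say that a vertex $x$ \emph{holds} a prefix $v$ if the algorithm owns a set at $x$ whose $t$-label starts with $v$. A block $C$ is \emph{crowded} if the algorithm owns more than $q|C|/16$ sets at its vertices. The next lemma plays the role of the partition systems of \cite{Fei} and the forcing batches of \cite{DN}.

\begin{lemma}\label{lem:force}
There are families $\cG_{C,j}$ of size at most $q^48^q$ with the following property. If a $t$-block $C$ is not crowded after step $(t,j)$, then some $j$-prefix is held by more than $3|C|/4$ vertices of $C$.
\end{lemma}

\begin{proof}
Consider a relation $Z\subseteq\{0,1\}^{w+j}\times C$ with $|Z|\le q|C|$, in which each $v$ is related to a fraction $z_v\le3/4$ of $C$. The graph of a uniformly random map $g$ avoids $Z$ with probability
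\[
\prod_v(1-z_v)\ge8^{-\sum_vz_v}\ge8^{-q}.
\]
There are at most $2^{q^4}$ such relations. By a union bound, some family of $q^48^q$ maps contains, for each of them, a map that avoids it. Take this family as $\cG_{C,j}$. If the conclusion failed, then $\{(v,x):x\text{ holds }v\}$ would be such a relation, and the element of a map avoiding it would be uncovered.
\end{proof}

There are at most $w^2$ steps, at most $2^{4w^2}$ values of the shifts, and at most $q^2$ blocks in each step. So the ground set of the shift game has size $2^{O(q)}$.

\begin{lemma}\label{lem:game}
Suppose that the algorithm starts the shift game with an arbitrary fixed collection of sets, and that its collection after each step is determined by the information released so far. Let $B$ be the number of sets it buys during the game, and $N$ the number it owns at the end. Then
\[
\Ex[B]+\frac{wD}{q}\,\Ex[N]\ge2^{-11}wD|V| .
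\]
\end{lemma}

\begin{proof}
Let $\cA$ be a collection of sets and $C$ a $t$-block. For a head $a$ and an integer $r\ge1$, let $f_C(a,r)$ be the fraction of vertices of $C$ at which $\cA$ has at least $r$ sets whose $t$-label has head $a$. Let $\bar f_C(r)$ be the average of $f_C(a,r)$ over the $q$ heads. We use the potential function
\[
\Psi_t(\cA)=\sum_{t\text{-blocks }C}|C|\sum_{a,r}\bigl(f_C(a,r)-\bar f_C(r)\bigr)^2 .
\]
It has three properties.
\begin{itemize}
\item $\Psi_0(\cA)\le|\cA|$. Indeed, the inner sum equals $\sum_{a,r}f_C(a,r)^2-q\sum_r\bar f_C(r)^2$. When $C$ is a single vertex, the first term counts the sets at that vertex.
\item Adding a set to $\cA$ increases $\Psi_t$ by at most $2$. Indeed, one value $f_C(a,r)$ grows by $1/|C|$, so the first term above grows by at most $2/|C|$. The subtracted term does not decrease.
\item For fixed $\cA$ and $\sigma_1,\ldots,\sigma_{t-1}$, the expectation of $\Psi_t(\cA)$ over $\sigma_t$ is $\Psi_{t-1}(\cA)/2$. To see this, split $C$ into $(t-1)$-blocks $C_0,C_1$ according to $x_t$. Then $f_C(a,r)=\frac12\bigl(f_{C_0}(a,r)+f_{C_1}(a+a',r)\bigr)$, where $a'$ is the head of $\sigma_t$. After centering and squaring, the cross terms have mean zero, because $a'$ is uniform.
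\end{itemize}
Let $\cA_t$ be the algorithm's collection at the end of round $t$, or its initial collection if $t\le w$. Put $\psi_t=\Ex[\Psi_t(\cA_t)]$. Since $\cA_{t-1}$ is determined by $\sigma_1,\ldots,\sigma_{t-1}$, we have $\psi_t\le\psi_{t-1}/2+2\Ex|\cA_t\setminus\cA_{t-1}|$. It follows that $\psi_w\le\Ex[N]/q$, and then that
\begin{equation}\label{eq:up}
\sum_{t=w+1}^{2w}\psi_t\le\Ex[N]/q+4\Ex[B].
\end{equation}

We next bound $\psi_t$ from below for $t>w$. Fix a $t$-block $C$, and let $\gamma_C$ be the probability that $C$ is crowded at the end of the game. Call a prefix \emph{popular} if at least $|C|/8$ vertices of $C$ hold it at the end of round $t$. The popular prefixes form a forest whose roots are heads. Let $k_C$ be the number of indices $j<D$ for which some $j$-prefix has two popular children.

Condition on the information released up to step $(t,j)$, and suppose that $C$ is not crowded after this step. The prefix $v$ given by Lemma~\ref{lem:force} is held by more than half of $C_0$ and more than half of $C_1$. So in each of $C_0$ and $C_1$, at least $|C|/8$ vertices hold $v$ through sets whose $(t-1)$-labels agree in the next bit. The next bit of $\sigma_t$ is still uniform, and it changes the labels on $C_1$ only. With probability $1/2$ the two groups therefore hold different children of $v$, and then both children are popular. A crowded block stays crowded, so $\Ex[k_C]\ge D(1-\gamma_C)/2$. Let $k'_C=0$ if $C$ is crowded at the end of the game, and $k'_C=k_C$ otherwise. As $k_C\le D$,
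\[
\Ex[k'_C]\ge D(1-3\gamma_C)/2 .
\]

Suppose that $C$ is not crowded at the end of the game. Then, for the collection $\cA_t$, we have $\bar f_C(r)\le1/16$ for all $r$. Let $n_a$ be the number of leaves of the forest with head $a$, so that $\sum_an_a\ge k_C$. An average vertex of $C$ holds at least $n_a/8$ of these leaves, and distinct leaves are held through distinct sets. Hence $\sum_{r\le n_a}f_C(a,r)\ge n_a/8$. By the Cauchy--Schwarz inequality,
\[
\sum_{r\le n_a}\bigl(f_C(a,r)-\bar f_C(r)\bigr)^2\ge n_a/256 .
\]
Thus $\Psi_t(\cA_t)\ge\sum_C|C|k'_C/256$ always. Also $\sum_C|C|\gamma_C\le16\Ex[N]/q$, so
\[
\psi_t\ge\frac{D}{512}\bigl(|V|-48\Ex[N]/q\bigr).
\]
Summing over the $w$ rounds and comparing with \eqref{eq:up} gives
\[
wD|V|\le2048\,\Ex[B]+(48wD+512)\,\Ex[N]/q,
\]
which implies the lemma.
\end{proof}

\textbf{Combining the games.} Let $d\ge1$ be an integer. Put $D=\min(d,w)$ and $P=\lceil q/(wD)\rceil$. Since $w^2\le q$, we have $q\le PwD\le2q$. The request sequence has $d$ \emph{stages}, each made of $P$ \emph{phases}. The stages are grouped into $z=\lceil d/D\rceil$ \emph{epochs} of at most $D$ consecutive stages.

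Let $X=V^{PD}$. A \emph{line in direction $k$} is a copy of $V$ in $X$ on which all coordinates but the $k$th are fixed. The sets are indexed by
\[
(x,u_1,\ldots,u_z,\theta)\in X\times\Gamma^z\times\{0,1\}^d .
\]
Put $h=\lceil\log d\rceil$. The \emph{$s$-window} of $\theta$ consists of the bits $\theta_i$ with $\max(0,s-h)<i\le s$.

Consider the $k$th phase of epoch $\eta$, and let $s$ be its stage. For this phase we create a new copy of the ground set of the shift game for every line in direction $k$ and every value of the $s$-window. The set $(x,u_1,\ldots,u_z,\theta)$ meets only one of these copies, the one given by the line through $x$ and the $s$-window of $\theta$. On that copy it acts as the set $(x_k,u_\eta)$ of the shift game.

The adversary draws a uniform $\theta^*\in\{0,1\}^d$, and independent shifts for every phase. In a phase of stage $s$ it plays the shift game on all the copies given by the $s$-window of $\theta^*$. All lines use the same shifts, and each step is completed on all lines before the next step begins.

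\begin{lemma}\label{lem:system}
There is an absolute constant $K\ge5$ such that, for every power of two $q\ge16$ and every $d\ge1$, this system has at most $d^22^{Kq}$ elements, at most $2^{5(q+d)}$ sets, and frequencies at most $q2^{5d}$. Every randomized algorithm has competitive ratio at least $2^{-14}qd$ on it.
\end{lemma}

\begin{proof}
Frequencies are at most $|\Gamma|^z2^d$. This equals $q4^d$ if $d\le w$, and is at most $2^{5d}$ otherwise. Since $|X|=2^{2wPD}\le2^{4q}$, the bound on the number of sets follows. There are at most $dP\cdot|X|\cdot2d$ copies of the shift game, which gives the bound on the number of elements.

The optimum is at most $|X|$. For each $x\in X$, take the set with $\theta=\theta^*$ and $u_\eta=\sum_k\sum_ix_{k,i}\sigma_i^{\eta,k}$, where $\sigma_i^{\eta,k}$ are the shifts of the $k$th phase of epoch $\eta$. On a line in direction $k$ the terms of the other phases are constant, so these sets act as a cover of the form \eqref{eq:planted}.

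Now fix a deterministic algorithm, and let $A$ be its total cost. Call a set \emph{useful} in stage $s$ if its $s$-window agrees with that of $\theta^*$. Let $B_s$ be the number of sets bought in stage $s$, and $N_s$ the number of useful sets owned at its end. Given $\theta^*$ and the shifts of earlier phases, Lemma~\ref{lem:game} applies to the useful sets on each line of a phase. Summing over the lines and the $P$ phases of stage $s$ gives
\[
\Ex[B_s]+2\Ex[N_s]\ge2^{-11}q|X| .
\]
The purchases of stage $s$ are independent of the bits of $\theta^*$ after position $s$. So a set bought in stage $s$ is useful in stage $s+i$ with probability at most $2^{-\min(i,h)}$. Therefore
\[
\sum_s\Ex[N_s]\le(2+d2^{-h})\,\Ex[A]\le3\Ex[A].
\]
Summing over the stages, we obtain $7\Ex[A]\ge2^{-11}qd|X|$.
\end{proof}

\begin{theorem}\label{thm:sc}
Fix $\epsilon>0$, and let $n^\epsilon\le m\le2^{n^{1/2-\epsilon}}$. There is a set system with at most $n$ elements and at most $m$ sets on which every randomized algorithm for unweighted online set cover has competitive ratio $\Omega(\log m\log n)$.
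\end{theorem}

\begin{proof}
We may assume that $n$ is large. Apply Lemma~\ref{lem:system} with $d=\lfloor(\log m)/10\rfloor$, and with $q$ the largest power of two not exceeding $\epsilon\log n/(2K)$.
\end{proof}

\section{Transferring the lower bound to admission control}\label{sec:reduction}

We use the reduction of \cite{AAG}. Each element $j$ becomes an edge $e_j$ whose capacity is the frequency of $j$. First, each set is presented as a request through the edges of its elements. This fills these edges exactly. Afterwards, each requested element $j$ is presented as a request for $e_j$ alone. All costs are $1$, and no element is requested twice in our sequences.

Rejecting the requests of a cover is feasible. Conversely, an admission control algorithm yields a set cover algorithm of no greater cost. When it rejects the request of a set we buy that set, and when it rejects the request of an element we buy any set containing that element.

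The requests have to be simple paths, and the edges added for this purpose count towards $m$ and $c$. For a system with $n$ elements we use one of two networks.
\begin{itemize}
\item Take the edges $e_j$ to be vertex disjoint, and join the head of $e_i$ to the tail of $e_j$ for all $i<j$. The capacity of a new edge is the maximum frequency. This network has at most $n^2$ edges.
\item Arrange the edges $e_j$ along a path, and give each of them a bypass of two edges. The capacity of a new edge is the number of sets. This network has $3n$ edges.
\end{itemize}
In both networks every set corresponds to a simple path, and the new edges are never overloaded.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$, and let $1\le c\le2^{m^{1/2-\epsilon}}$. The optimal randomized competitive ratio for admission control with at most $m$ edges and capacities at most $c$ is $\Theta(\Lambda(m,c))$, in both the weighted and the unweighted case.
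\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:rand}. For the lower bound we may assume that $m$ and $c$ are both large, since otherwise $\Lambda=O(1)$.

If $c>m$, apply Theorem~\ref{thm:sc} with $\lfloor m/3\rfloor$ elements, $c$ sets and $\epsilon/2$ in place of $\epsilon$, and use the second network.

If $c\le m$, let $q$ be the largest power of two not exceeding $\min\{(\log m)/(8K),\,c/32\}$, and let $d=\lfloor\frac15\log(c/q)\rfloor\ge1$. The system of Lemma~\ref{lem:system} has at most $\sqrt m$ elements and frequencies at most $c$, so we can use the first network. The ratio is $\Omega(qd)$. If $c\le\log m$, then $q=\Omega(c)=\Omega(\Lambda)$. Otherwise $q=\Omega(\log m)$ and $d=\Omega(\log(1+c/\log m))$.
\end{proof}

\section{Deterministic algorithm for admission control}\label{sec:det}

The supermartingales of Section~\ref{sec:rand} depend on the unknown set $O$, so an algorithm cannot evaluate them. Instead, the deterministic algorithm keeps a weight for every guess of the set of edges that will be active in the future. Weight moves between the guesses, as in algorithms for tracking the best expert \cite{HW}.

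We run the scheme of Section~\ref{sec:scheme} with $L=\log m$. A \emph{class} consists of the requests with costs in $[p,2p)$, where $p$ is an integer power of $2$. Each class decides its own trials, as follows. Put $\tau=p/(2b)$, and divide the clock into intervals $I_k=((k-1)\tau,k\tau]$ for $k\ge1$. The class keeps a weight $W(F)$ for every $F\subseteq E$, initially $(m+1)^{-|F|}$. The potential function is $\Phi=\sum_FW(F)$.

\begin{enumerate}
\item Whenever the clock enters an interval, all the sets $F$ simultaneously split their weights into $m+1$ equal shares. A set $F$ keeps one share, and passes one to $F\setminus\{e\}$ for each $e\in E$.
\item Consider a trial of weight $\pi$ for a request $r_i$ of the class. Let $\chi_F=1$ if $r_i$ uses an edge of $F$, and $\chi_F=0$ otherwise. Let $y=1$ stand for rejecting $r_i$, and $y=0$ for keeping it. Each $W(F)$ is multiplied by
\[
\exp\Bigl(\tfrac1{17}(y-2\pi)+\tfrac{16}{17}\chi_F(\pi/2-y)\Bigr).
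\]
Choose $y$ so that $\Phi$ does not increase, with $y=1$ if $\pi=1$.
\end{enumerate}

The weights of a class need to be computed only from its first trial on.

\begin{lemma}\label{lem:pot}
The choice in step 2 is always possible, and $\ln\Phi\le1$ throughout the run.
\end{lemma}

\begin{proof}
Initially $\Phi=(1+\frac1{m+1})^m$, and step 1 preserves $\Phi$. In step 2, let $y=1$ with probability $\pi$. Both $\exp(y-2\pi)$ and $\exp(\chi_F(\pi/2-y))$ have expectation at most $1$. By convexity, so does the multiplier of $W(F)$. Hence some outcome of positive probability does not increase $\Phi$.
\end{proof}

\begin{lemma}\label{lem:class}
The rejected requests of any one class have total cost $O(bL\alpha)$.
\end{lemma}

\begin{proof}
We may assume that the class has a trial, so $Y\ge2\tau$. The clock enters $T=\lceil Y/\tau\rceil\le2\alpha/\tau$ intervals. Let $R$ be the number of rejections in the class. Let $S$, $S_1$ and $S'$ be the total weights of all its trials, its first trials and its repeated trials. Then $S=S_1+2S'$.

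The run is now fixed, and we use randomness only for the analysis. Choose independent uniform times $t_k\in I_k$ for $k=1,\ldots,T$. For $0\le k\le T$ put
\[
F_k=\{e_{t_j}:\ j>k,\ t_j\le Y\}.
\]
Call a trial held during $I_k$ \emph{marked} if its request uses an edge of $F_k$. Let $S^*$ be the total weight of the marked trials of the class, and $R^*$ the number of them that reject.

We have $|F_0|\le T$, and $F_k$ is obtained from $F_{k-1}$ by removing at most one edge. Following the shares along $F_0,F_1,\ldots,F_T$, we see that at the end
\[
\Phi\ge(m+1)^{-2T}\exp\Bigl(\tfrac1{17}(R-2S+8S^*-16R^*)\Bigr).
\]
By Lemma~\ref{lem:pot},
\begin{equation}\label{eq:R}
R\le2S_1+4S'-8S^*+16R^*+O(TL).
\end{equation}

After a repeated trial in $I_k$, the request spends at least $2\tau$ more units of time in $Q_t$. At least $\tau$ of them come after $I_k$. So the trial is marked with probability at least $1-\exp(-1)>1/2$, and $\Ex[S^*]\ge S'/2$.

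The class has at most $\alpha/p$ requests in $O$. For a rejected request $r_i\notin O$, let $z_i$ be the amount of time after its rejection during which the active edge lies on $r_i$. Its last trial is marked with probability at most $z_i/\tau$. By Lemma~\ref{lem:dual}, $\sum_iz_i\le\int_0^YN_{e_t}(t)\,dt\le\alpha$. Hence $\Ex[R^*]\le\alpha/p+\alpha/\tau$.

Finally, $pS_1\le2bL\alpha$ by Lemma~\ref{lem:first}. Taking expectations in \eqref{eq:R} and using $p/\tau=2b$, we get $2pR=O(bL\alpha)$.
\end{proof}

\begin{theorem}\label{thm:det}
The deterministic algorithm is $O(\Lambda(m,c))$-competitive for the unweighted case, and $O(\Lambda(m,c)\log(mc))$-competitive for the weighted case.
\end{theorem}

\begin{proof}
If $\alpha=0$, then no edge is ever overloaded. Otherwise, by \eqref{eq:b} and Lemma~\ref{lem:class}, each class costs $O(\Lambda(m,c)\alpha)$. This settles the unweighted case.

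In the weighted case, a request of cost greater than $b\alpha$ has no trial, because $Y\le\alpha$. As observed in \cite{AAG}, the optimum accepts at most $mc$ requests, so all the requests of cost at most $\alpha/(mc)$ together cost at most $2\alpha$. The remaining requests lie in $O(\log(mc))$ classes.
\end{proof}

Neither of our algorithms uses the fact that requests are paths. They therefore apply to online set cover with repetitions, by the reduction of Section~\ref{sec:reduction} without the added edges. Give the request of a set the cost of that set. Give the request of an element a cost greater than $b$ times the total cost of all sets, so that it never has a trial. For unit costs only one class then has trials. We obtain a deterministic $O(\log m\log n)$-competitive algorithm that covers every element as many times as it was requested.

\section{Deterministic lower bound for the weighted case}\label{sec:sep}

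In this section we show that the additional logarithmic factor in Theorem~\ref{thm:det} is needed, up to powers of $\log\log m$, when the capacities are about $\log^2m$.

\textbf{The trigger game.} The game is played on a set of edges. The adversary has two moves.
\begin{itemize}
\item It may create an \emph{item}, which is a set of untriggered edges with a cost of at least $1$. The item is alive until it is rejected.
\item It may \emph{trigger} an untriggered edge that lies in an alive item. The algorithm then either rejects one alive item containing this edge and pays its cost, or pays a \emph{fee} of $1$.
\end{itemize}
We measure a play by three quantities.
\begin{itemize}
\item $A$ is the total payment of the algorithm.
\item $H$ is the minimum cost of a family of items that includes, for every triggered edge, an item containing it that was alive when it was triggered.
\item $Z$ is the total cost of the rejected items that contain an edge triggered after their rejection.
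\end{itemize}
The offline cost in admission control will be at most $H+Z$. We need the following version of the online matching construction of Musatov, Romashchenko and Shen \cite{MRS}.

\begin{lemma}\label{lem:match}
Let $N$ be a multiple of $R\ge8$. There are $\Delta=O(\log^2N)$ maps $h_1,\ldots,h_\Delta:[N]\to[R]$, each taking every value $N/R$ times, with the following property. When at most $R/8$ distinct points $v\in[N]$ arrive online, they can be assigned distinct slots of the form $(i,h_i(v))$.
\end{lemma}

\begin{proof}
Fix a set of $s\le R/8$ points, and expose their values under a random balanced map one by one. Each value repeats an earlier one with conditional probability at most $1/8$. So the image has size less than $s/2$ with probability at most $2^s8^{-s/2}=2^{-s/2}$. By a union bound, there is a list of $\lceil2\log(2N)\rceil$ maps such that every set of $s\le R/8$ points has an image of size at least $s/2$ under one of them.

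Repeat this list $\lceil\log_{3/2}R\rceil$ times, and give each arriving point its first free slot. If $s$ points find no slot in some copy of the list, then at least $s/2$ other points have taken slots in that copy. So at most $2/3$ of the points that reach a copy pass it, and no point passes all the copies.
\end{proof}

Let $M$ be a large integer, and put
\[
\lambda=M^4,\quad P=2\lambda,\quad a=8P,\quad\Delta=M^3,\quad G=2\Delta Ma,\quad
\delta=1-\frac1\lambda,\quad\mu=\frac{M}{66\ln M}.
\]
For $1\le j\le M$ let $T_j=G^{j-1}$ and $N_j=16a^M(4\Delta PG)^{j-1}$. Then $\log N_j=\Theta(M\log M)$, so $\Delta$ maps suffice in Lemma~\ref{lem:match} for $N=N_j$. Define $\rho_1=\zeta_1=0$ and
\[
\rho_{j+1}=\delta\rho_j+\mu,\qquad\zeta_{j+1}=(\zeta_j+M/\lambda)/\delta .
\]

\begin{lemma}\label{lem:trigger}
For $1\le j\le M$, the adversary has a strategy on $N_j$ edges that puts each edge in at most $jM$ items, makes between $T_j$ and $2T_j$ triggers, and ensures that $A\ge\rho_jH$ and $Z\le\zeta_jA$.
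\end{lemma}

\begin{proof}
For $j=1$, create one item of cost $1$ on one edge, and trigger that edge. We now build strategy $j+1$ from strategy $j$.

Put $R=16T_j$. Divide the $N_{j+1}$ edges into $2\Delta R$ \emph{boards}, and divide each board into $G$ \emph{supplies} of $2PN_j/R$ edges. Label the edges of each supply by the words of $[a]^M$, using every word equally often. For each board and each pair $(i,\beta)\in[M]\times[a]$, create a \emph{cheap} item of cost $1$. It consists of the edges of the board whose $i$th letter is $\beta$. There are $16T_{j+1}$ cheap items in all.

As long as fewer than $T_{j+1}$ triggers have been made, the adversary plays a complete \emph{generation}, using a new supply in each board. A generation consists of the following steps.
\begin{enumerate}
\item Select $\Delta R$ boards that have at most $Ma/8$ rejected cheap items each. This is possible because fewer than $T_{j+1}=\Delta RMa/8$ items have been rejected. Identify these boards with the slots of Lemma~\ref{lem:match} for $N=N_j$.

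\item In each selected board and each position $i$, arrange the letters $\beta$ for which $(i,\beta)$ is alive in cycles of length $P$, leaving out fewer than $P$ of them. The letters outside the cycles are \emph{fixed}. At most $Ma/8+MP=Ma/4$ pairs $(i,\beta)$ are fixed. So at least half of the words have at most $M/2$ fixed letters. Rotating all cycles simultaneously partitions these words into orbits of size $P$. A \emph{sunflower} is a set of $P$ edges whose words form such an orbit. The new supply of the board contains $N_j/R$ disjoint sunflowers.

\item Take $N_j$ \emph{virtual edges}, and give each of them its own sunflower in each of its $\Delta$ slots. Play strategy $j$ on the virtual edges. A virtual item of cost $p$ is realized as an item of cost $\lambda p$, namely the union of all the sunflowers of its virtual edges.

\item To trigger a virtual edge, assign it a slot by Lemma~\ref{lem:match}. There are at most $2T_j=R/8$ such assignments in the generation. Trigger the edges of its sunflower in that board one at a time, stopping if the algorithm rejects an item that is not cheap. This rejection is the virtual answer. If there is none in all $P$ triggers, the virtual answer is a fee.
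\end{enumerate}

A generation makes between $T_j$ and $2PT_j\le T_{j+1}$ triggers. So there are at most $G$ generations, and the total number $T$ of triggers lies between $T_{j+1}$ and $2T_{j+1}$. Each edge lies in $M$ cheap items and in at most $jM$ other items.

A generation triggers at most one sunflower in each board, and the edges of a sunflower share no cheap item except those of its fixed letters. This has two consequences. First, every edge lies in at least $M/2$ alive cheap items when it is triggered. Second, each virtual trigger contributes at most $M$ cheap items to $Z$.

Let $A'$, $H'$ and $Z'$ be the three quantities of the virtual plays, summed over the generations. By induction, $A'\ge\rho_jH'$ and $Z'\le\zeta_jA'$. Each trigger costs the algorithm $1$, and the rejection of a virtual item of cost $p$ costs it an additional $\lambda p-1\ge(\lambda-1)p$. There are at most $T/P$ virtual fees. Therefore
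\begin{equation}\label{eq:A}
A\ge T+(\lambda-1)(A'-T/P)\ge T/2+\delta\lambda A' .
\end{equation}
There are at most $A'$ virtual triggers, so
\[
Z\le MA'+\lambda Z'\le(M/\lambda+\zeta_j)\lambda A'\le\zeta_{j+1}A .
\]

We bound $H$ in two ways. An item that is alive at a virtual trigger is still alive at all the triggers realizing it, so $H\le\lambda H'$. Alternatively, pick each cheap item independently with probability $2\ln M/M$. A triggered edge misses all its alive cheap items with probability at most $1/M$, and in that case we add one of them. This gives
\[
H\le\frac{32T_{j+1}\ln M+T}{M}\le\frac{T}{2\mu}.
\]
Substituting both bounds in \eqref{eq:A}, we get $A\ge\mu H+\delta\rho_jH=\rho_{j+1}H$.
\end{proof}

\begin{theorem}\label{thm:sep}
For every large $m$ there is a network with at most $m$ edges and capacities at most $\log^2m$ on which every deterministic algorithm for the weighted case has competitive ratio $\Omega(\log^2m/(\log\log m)^3)$.
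\end{theorem}

\begin{proof}
Let $M$ be the largest integer with $N_M^2\le m$, so that $M=\Theta(\log m/\log\log m)$. Connect the $N_M$ edges of the game as in the first network of Section~\ref{sec:reduction}, and let all capacities be $M^2$.

We may assume that the algorithm is lazy, meaning that it rejects requests one at a time and only from overloaded edges. Indeed, the rejections of any algorithm can be postponed in this way at no extra cost.

Play the strategy of Lemma~\ref{lem:trigger} with $j=M$, presenting each item as a request. These requests never cause an overload. To trigger an edge, present requests of a huge cost for this edge alone, until it is overloaded. If the edge carried $k\ge1$ alive items, this takes $M^2+1-k$ requests. Rejecting all the items is therefore always feasible. The total cost of the items is bounded in terms of $M$. So if the algorithm ever rejects a huge request, we stop, and its ratio is as large as we wish.

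Otherwise we obtain a play of the trigger game without fees, in which the algorithm pays $A>0$. Consider the offline solution that rejects the items counted in $H$ and in $Z$. On a triggered edge as above it accepts at most $k-1$ items, so it is feasible. Since $\delta^M\ge1/2$, we have $\rho_M\ge(M-1)\mu/2$ and $\zeta_M\le2M^2/\lambda=2/M^2$. Hence the optimum is at most $H+Z=O(A\log M/M^2)$, as required.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\begin{itemize}
\item The deterministic algorithm keeps $2^m$ weights for each class. We do not know whether a deterministic polynomial time algorithm can achieve a polylogarithmic ratio, even for unit costs.
\item For $c=\lfloor\log^2m\rfloor$, Theorems~\ref{thm:det} and~\ref{thm:sep} determine the deterministic weighted ratio up to powers of $\log\log m$. For $c=m$ our results only place it between $\Omega(\log^2m)$ and $O(\log^3m)$.
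\item Theorem~\ref{thm:main} does not cover capacities above $2^{m^{1/2-\epsilon}}$. Theorem~\ref{thm:sc} does not cover set systems with $m=n^{o(1)}$ sets, where the bound of \cite{Lev} still leaves a $\log\log$ gap.
\end{itemize}

\end{document}
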